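\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mon}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}

\numberwithin{equation}{section}

\begin{document}

\title{Siegel's lemma over abelian extensions}
\author{Claude}
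\date{Autonomous unpublished manuscript}

\begin{abstract}
Siegel's lemma bounds the height of a solution of a linear system over a number field, with a constant that depends on the discriminant. Some fields of infinite degree, such as $\Qbar$, satisfy the lemma with a finite constant as well. Gaudron and R\'emond named them Siegel fields and proved that the Northcott property is an obstruction. We study abelian extensions of number fields, where this obstruction is often absent. We show that an infinite abelian extension is not a Siegel field unless almost all primes have infinite ramification index in it. In particular, Siegel's lemma fails over every $\Z_p$-extension and over $\Q(\mu_{p^\infty})$, already for one equation in three unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\Qbar$ be a number field with ring of integers $\OO_L$, discriminant $D_L$ and root discriminant $\rd(L)=|D_L|^{1/[L:\Q]}$. For a place $w$ of $L$ we let $|\cdot|_w$ be the absolute value extending the ordinary or the $p$-adic one on $\Q$, and we put $d_w=[L_w:\Q_w]/[L:\Q]$. The product formula then reads $\sum_w d_w\log|x|_w=0$ for $x\in L\setminus\{0\}$. We write $\|z\|_w=\max_i|z_i|_w$ for $z\in L^m$, and the {\em height} of $z\neq0$ is
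\begin{equation*}
H(z)=\prod_w\|z\|_w^{d_w}.
\end{equation*}
It depends neither on $L$ nor on the scaling of $z$. The height $H(V)$ of a subspace $V$ is that of its Pl\"ucker vector. With Euclidean norms at the infinite places we obtain a height $H_2$, and $H\leq H_2\leq\sqrt m\,H$ on vectors with $m$ coordinates. The adelic form of Minkowski's theorem on successive minima yields the following version of Siegel's lemma \cite{BombieriVaaler1983}.

\begin{theorem}[Bombieri, Vaaler, 1983]\label{thm_bv}
Every $n$-dimensional subspace $V\subseteq L^m$ has a basis $z_1,\dots,z_n$ with
\begin{equation*}
H(z_1)\cdots H(z_n)\leq\rd(L)^{n/2}\,H_2(V).
\end{equation*}
\end{theorem}

Roy and Thunder showed that some power of the discriminant is needed here \cite{RoyThunder1995}, but that it can be dropped if the basis may be chosen over $\Qbar$ \cite{RoyThunder1996}. The latter also follows from work of Zhang \cite{Zhang1995}. These results led Gaudron and R\'emond \cite{GaudronRemond2017} to study the fields in between.

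\begin{definition}[Siegel fields]
A field $K\subseteq\Qbar$ is a {\em Siegel field} if for every $n$ there is a constant $c(n,K)$ such that every $n$-dimensional subspace $V\subseteq K^m$, $m\geq n$, has a basis with $H_2(z_1)\cdots H_2(z_n)\leq c(n,K)H_2(V)$.
\end{definition}

The theory in \cite{GaudronRemond2017} is developed for rigid adelic spaces, which include these subspaces; see \cite{Gaudron2021} for a survey. Over a Siegel field there is, in particular, a constant $C$ such that for every $a\in K^3\setminus\{0\}$ the system
\begin{equation}\label{eq:siegel}
a_1z_1+a_2z_2+a_3z_3=0,\qquad H(z)\leq C\,H(a)^{1/2}
\end{equation}
has a solution $z\in K^3\setminus\{0\}$.

Besides number fields and $\Qbar$, the Siegel fields include the unions of towers of bounded root discriminant, such as Hilbert class field towers. In the other direction, Gaudron and R\'emond proved that a field of infinite degree is not a Siegel field if it has the {\em Northcott property}, i.e., if it contains only finitely many numbers below any given height. By a theorem of Bombieri and Zannier \cite{BombieriZannier2001} this covers the infinite abelian extensions of bounded exponent.

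Neither criterion applies to the most classical infinite extensions. The root discriminants in $\Q(\mu_{p^\infty})$ are unbounded, and this field contains infinitely many roots of unity. Likewise, the $\Z_p$-extension of $\Q$ contains infinitely many Gaussian periods of bounded length, and hence of bounded height. So the classification begun in \cite{GaudronRemond2017} leaves the following question.

\begin{problem}\label{prob}
Is a $\Z_p$-extension of a number field, or the field $\Q(\mu_{p^\infty})$, a Siegel field? Are there fields which have neither the Northcott property nor a Siegel lemma?
\end{problem}

We answer the first question in the negative, and so the second in the affirmative. Throughout, $k$ is a number field and $K/k$ is an abelian extension. For a prime $\fp$ of $k$ we denote by $\Nm\fp$ its norm and by $e_\fp\in\N\cup\{\infty\}$ the order of its inertia group in $\Gal(K/k)$.

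\begin{theorem}\label{thm_main}
Let $K/k$ be an infinite abelian extension which satisfies one of the following conditions:
\begin{itemize}
\item[i)] $\sum_{e_\fp=1}\frac{\log\Nm\fp}{\Nm\fp}=\infty$;
\item[ii)] $1<e_\fp<\infty$ for infinitely many $\fp$.
\end{itemize}
Then for every $C>0$ there is an $a\in K^3\setminus\{0\}$ for which \eqref{eq:siegel} has no solution $z\in K^3\setminus\{0\}$.
\end{theorem}

This gives a complete answer for a large class of abelian extensions.

\begin{corollary}\label{cor_class}
Let $K/k$ be abelian with $\sum_{e_\fp<\infty}\frac{\log\Nm\fp}{\Nm\fp}=\infty$. Then $K$ is a Siegel field if and only if $K/k$ is finite. The hypothesis holds in each of the following cases:
\begin{itemize}
\item[i)] only finitely many primes ramify in $K/k$;
\item[ii)] $\Gal(K/k)$ is a pro-$p$ group;
\item[iii)] all ramification indices are finite.
\end{itemize}
\end{corollary}

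Thus no $\Z_p$-extension is a Siegel field, and neither is $k(\mu_{p^\infty})$ or the field generated by all roots of unity of prime order. Commutativity cannot be omitted, since a Hilbert class field tower is unramified over its base. The failure is also not confined to planes.

\begin{corollary}\label{cor_dim}
Let $K$ be as in Theorem \ref{thm_main}, $n\geq2$ and $C>0$. Then there is an $n$-dimensional subspace $V\subset K^{2n-1}$ such that $H(z)>C\,H(V)^{1/n}$ for all $z\in V\setminus\{0\}$.
\end{corollary}

We deduce these results from a statement on twisted heights. For $R\in\N$, $\alpha\in L$ and $z=(x,y)\in L^2\setminus\{0\}$ let
\begin{equation*}
h_{\alpha,R}(z)=\sum_{w\nmid\infty}d_w\log\|z\|_w+\sum_{w\mid\infty}d_w\log\max\left\{R\,|x-\alpha y|_w,\ R^{-1}|y|_w\right\}.
\end{equation*}
The twist has determinant one. So a Minkowski theorem over $K$ would give a point whose twisted height is bounded independently of $\alpha$ and $R$.

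\begin{theorem}\label{thm_twisted}
Let $K$ be as in Theorem \ref{thm_main} and let $T\geq0$. Then there are $\alpha\in K$ and $R\in\N$ such that $h_{\alpha,R}(z)>T$ for all $z\in K^2\setminus\{0\}$.
\end{theorem}

The use of Frobenius congruences in lower bounds for heights goes back to Dobrowolski \cite{Dobrowolski1979}, and in the form of determinants to Cantor and Straus \cite{CantorStraus1982}. Amoroso and Dvornicich \cite{AmorosoDvornicich2000} used Frobenius and inertia elements to obtain a positive lower bound in abelian extensions of $\Q$. We need an arbitrarily large bound, and we get it from an interpolation determinant in many conjugates of $z$; for this technique see Laurent \cite{Laurent1991} and, at finite places, Heath-Brown \cite{HeathBrown2002}.

The difficulty is that such a determinant does vanish on points like $(\zeta,1)$, where $\zeta$ is a root of unity. We handle this without a zero estimate. As in Bost's slope method \cite{Bost1996}, vanishing produces a proper subspace of small height, and $\alpha$ is chosen in advance so that no such subspace exists.

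Our results do not decide the case of the maximal abelian extension $\Q^{\mathrm{ab}}$, in which every prime is infinitely ramified; see Remark \ref{rem_qab}.

The paper has three further sections. Section 2 contains the choice of $\alpha$. In Section 3 we estimate the determinants and prove Theorem \ref{thm_twisted}. Theorem \ref{thm_main} and its corollaries are derived in Section 4.

\section{Badly approximable numbers}

In this and the next section $K/k$ is an infinite abelian extension with Galois group $G$. By a {\em layer} we mean an intermediate field of finite degree over $k$. Layers are Galois over $k$. We start with a standard fact.

\begin{lemma}\label{lem_rd}
The root discriminant of a layer $F$ tends to infinity with $[F:k]$.
\end{lemma}

\begin{proof}
By the conductor-discriminant formula \cite[Ch.~VII, (11.9)]{Neukirch1999}, $|D_F|$ is at least the product of the norms of the conductors of the characters of $\Gal(F/k)$. By class field theory, for every $X\geq1$ only finitely many characters of $G$ have a conductor of norm at most $X$. Hence $|D_F|\geq X^{[F:k]/2}$ as soon as $[F:k]$ is large, and then $\rd(F)\geq X^{1/(2[k:\Q])}$.
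\end{proof}

The next lemma provides a number whose conjugates admit no good linear approximation. Its proof is an averaging argument of Minkowski--Hlawka type (cf.~\cite{Thunder1996}).

\begin{lemma}\label{lem_bad}
Let $\sigma_1,\dots,\sigma_s\in G$ be distinct and let $B\geq0$. There are a layer $F$ and an $\alpha\in F$ such that all $(q_0,\dots,q_s)\in F^{s+1}$ with $(q_1,\dots,q_s)\neq0$ satisfy
\begin{equation}\label{eq:bad}
\sum_{v\nmid\infty}d_v\log\max_{0\leq i\leq s}|q_i|_v+\sum_{v\mid\infty}d_v\log\rho_v>B,
\end{equation}
where $v$ runs through the places of $F$ and
\begin{equation*}
\rho_v=\max\Big\{\Big|q_0-\sum_{i=1}^sq_i\,\sigma_i(\alpha)\Big|_v,\ |q_1|_v,\dots,|q_s|_v\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a layer $F_0$ and a non-zero $\theta\in\OO_{F_0}$ such that $\sigma_1(\theta),\dots,\sigma_s(\theta)$ are distinct. Let $\delta\neq0$ be the determinant of the Vandermonde matrix $(\sigma_i(\theta)^n)$, where $1\leq i\leq s$ and $0\leq n<s$. Let $c_0$ bound the sum of the absolute values of its cofactors at every infinite place, and put $t=\exp(2B+1)$.

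Now let $F\supseteq F_0$ be a layer and $d=[F:\Q]$. The $\sigma_i$ extend to ring automorphisms of $F_\infty=F\otimes\R=\prod_{v\mid\infty}F_v$. We equip the torus $\T=F_\infty/\OO_F$ with its Haar probability measure.

By a {\em datum} we mean an ideal $\fb\subseteq\OO_F$, integers $n_v\geq0$ for $v\mid\infty$, and numbers $q_1,\dots,q_s$, at least one of which equals $1$, such that
\begin{equation*}
\Nm\fb\leq\exp(Bd),\qquad\sum_{v\mid\infty}[F_v:\R]\,n_v\leq(B+1)d,\qquad q_1,\dots,q_s\in\fb^{-1}\cap X.
\end{equation*}
Here $X=\{u\in F_\infty:|u|_v\leq\exp(n_v)\text{ for all }v\mid\infty\}$. To a datum we attach the set
\begin{equation*}
Z=\Big\{\alpha\in F_\infty:\sum_{i=1}^sq_i\,\sigma_i(\alpha)\in\fb^{-1}+X\Big\}.
\end{equation*}
It is closed and invariant under translations by $\OO_F$, so we may regard it as a subset of $\T$.

Suppose that \eqref{eq:bad} fails for some $\alpha\in F$ and some $(q_0,\dots,q_s)$. By the product formula we may assume that one of $q_1,\dots,q_s$ equals $1$. Then all terms in \eqref{eq:bad} are non-negative. Setting $\fb^{-1}=\sum_{i=0}^sq_i\OO_F$ and $n_v=\lceil\log\rho_v\rceil$ we obtain a datum with $\alpha\in Z$. It therefore suffices to find $F$ and an $\alpha\in F$ outside all the sets $Z$.

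We first count the data. There are at most $\exp(2Bd)\zeta_F(2)\leq\exp(2Bd)\zeta(2)^d$ choices for $\fb$, and at most $2^{(B+2)d}$ choices for $(n_v)$. Each choice satisfies
\begin{equation}\label{eq:t}
\Nm\fb\cdot\prod_{v\mid\infty}\exp\big([F_v:\R]\,n_v\big)\leq t^d.
\end{equation}
A non-zero element of $\fb^{-1}$ has norm at least $1/\Nm\fb$ in absolute value. So by \eqref{eq:t} the first successive minimum of $X$ with respect to the lattice $\fb^{-1}$ is at least $1/t$. The translates of $\frac1{2t}X$ by the points of $\fb^{-1}\cap X$ thus have disjoint interiors, and they lie in $(1+\frac1{2t})X$. This gives $\#(\fb^{-1}\cap X)\leq(2t+1)^d$. Altogether there are at most $c_1^d$ data, where $c_1$ depends only on $s$ and $B$.

Next we bound the measure $\eta$ of one set $Z$, and we may assume $\eta>0$. Multiplication by $\theta^n$ is a surjective endomorphism of $\T$, so each of the sets $Z_n=\{\alpha\in\T:\theta^n\alpha\in Z\}$, $0\leq n<s$, has measure $\eta$. By Fubini's theorem, suitable translates of $Z_0,\dots,Z_{s-1}$ have an intersection of measure at least $\eta^s$. Subtracting one of its points, we get a set $Y\subseteq\T$ of measure at least $\eta^s$ such that $\theta^nY\subseteq Z-Z$ for $0\leq n<s$. In other words, for $\alpha\in Y$,
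\begin{equation*}
\sum_{i=1}^s\sigma_i(\theta)^n\,q_i\,\sigma_i(\alpha)\in\fb^{-1}+2X,\qquad0\leq n<s.
\end{equation*}
Let $i$ be an index with $q_i=1$. The cofactors of the Vandermonde matrix lie in $\OO_F$, and so Cramer's rule gives
\begin{equation*}
\delta\,\sigma_i(\alpha)\in\fb^{-1}+2c_0X\quad\text{for all }\alpha\in Y.
\end{equation*}
The map $\alpha\mapsto\delta\,\sigma_i(\alpha)$ induces a surjective homomorphism $\T\to F_\infty/\fb^{-1}$, which preserves the Haar probability measures. If $F$ has $r_1$ real and $r_2$ complex places, then \eqref{eq:t} yields
\begin{equation*}
\eta^s\leq\frac{\vol(2c_0X)}{\det(\fb^{-1})}\leq\frac{(2c_0)^d\,2^{r_1}(2\pi)^{r_2}\,t^d}{|D_F|^{1/2}}\leq\left(\frac{6c_0t}{\rd(F)^{1/2}}\right)^d.
\end{equation*}

Hence the union of all the sets $Z$ has measure at most
\begin{equation*}
\Big(c_1\,(6c_0t)^{1/s}\,\rd(F)^{-1/(2s)}\Big)^d.
\end{equation*}
The constants do not depend on $F$. By Lemma \ref{lem_rd} we can choose $F$ so that this number is less than $1$. The complement of the union is then open and non-empty, and it contains a point of the dense subset $F$ of $F_\infty$.
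\end{proof}

We now pass from linear forms to subspaces. A {\em system} consists of distinct elements $\sigma_1,\dots,\sigma_s\in G$ and positive integers $a_1,\dots,a_s$. Given a system, we put
\begin{equation*}
A=\sum_{i=1}^sa_i,\qquad J=\prod_{i=1}^s\{0,\dots,a_i\},\qquad N=\#J\leq2^A,
\end{equation*}
and for $z=(x,y)\in K^2$ we define the vector of monomials
\begin{equation*}
\mon(z)=\Big(\prod_{i=1}^s\sigma_i(x)^{j_i}\,\sigma_i(y)^{a_i-j_i}\Big)_{j\in J}\in K^J.
\end{equation*}
Let $(\bb_j)_{j\in J}$ be the standard basis of $K^J$, let $\varepsilon_i$ be the $i$th unit vector of $\Z^s$, and write $|j|=j_1+\dots+j_s$. We consider the commuting nilpotent operators $\partial_1,\dots,\partial_s$ given by $\partial_i\bb_j=(j_i+1)\bb_{j+\varepsilon_i}$ if $j_i<a_i$, and $\partial_i\bb_j=0$ otherwise. For $\alpha$ in a layer $F$ and $R\in\N$ we set
\begin{equation*}
U=\exp\Big(-\sum_{i=1}^s\sigma_i(\alpha)\,\partial_i\Big),\qquad M=\mathrm{diag}\big(R^{2|j|-A}\big)_{j\in J}\cdot U.
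\end{equation*}
The matrix $M$ has entries in $F$ and determinant $1$. By the binomial theorem,
\begin{equation}\label{eq:Mm}
M\,\mon(x,y)=\mon\big(R(x-\alpha y),\,R^{-1}y\big).
\end{equation}

We let $U$ and $M$ act on the exterior powers $\bigwedge^rK^J$ in the usual way, and the $\partial_i$ as derivations. The formula for $U$ remains valid there. Coordinates $p_I$ and norms on $\bigwedge^rK^J$ refer to the basis of wedge products of the $\bb_j$, indexed by the $r$-element sets $I\subseteq J$. For a layer $L\supseteq F$ and a non-zero $p\in\bigwedge^rL^J$ let
\begin{equation*}
h_M(p)=\sum_{w\nmid\infty}d_w\log\|p\|_w+\sum_{w\mid\infty}d_w\log\|Mp\|_w.
\end{equation*}
This does not depend on $L$, and it is invariant under scaling and under $\Gal(L/F)$. Since $\|\mon(z)\|_w=\prod_i\|\sigma_i(z)\|_w^{a_i}$, and since each $\sigma_i$ permutes the places of $L$, we get from \eqref{eq:Mm} that
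\begin{equation}\label{eq:hm}
h_M(\mon(z))=A\,h_{\alpha,R}(z).
\end{equation}

\begin{proposition}\label{prop_stable}
For every system and every $B\geq0$ there are a layer $F$, an $\alpha\in F$ and an $R\in\N$ with the following property. If $W\subset F^J$ is a subspace with $0<\dim W<N$, then its Pl\"ucker vector $p$ satisfies $h_M(p)>B$.
\end{proposition}

\begin{proof}
Choose $R>\exp(B)$. The products $\partial^\gamma=\partial_1^{\gamma_1}\cdots\partial_s^{\gamma_s}$ act on the exterior powers by finitely many integer matrices. Let $c_2\geq1$ bound their operator norms for the maximum norm over $\C$. We take $F$ and $\alpha$ from Lemma \ref{lem_bad}, applied with
\begin{equation*}
B'=B+NA\log R+\log c_2
\end{equation*}
in place of $B$. Let $r=\dim W$ and put $\omega(I)=\sum_{j\in I}(2|j|-A)$ for $I\subseteq J$. Then $(Mp)_I=R^{\omega(I)}(Up)_I$ and $|\omega(I)|\leq NA$.

Assume first that $\partial_ip=0$ for all $i$. Then $Up=p$. For $u\in W$ we have $u\wedge p=0$, hence $(\partial_iu)\wedge p=0$, and so $\partial_iW\subseteq W$. Order $J$ lexicographically, and let $I$ consist of the smallest indices in the supports of the non-zero vectors of $W$. A basis of $W$ in echelon form shows that $\#I=r$ and $p_I\neq0$. If the support of $u\in W$ has smallest index $j$ and $j_i<a_i$, then the support of $\partial_iu$ has smallest index $j+\varepsilon_i$. Thus $I$ meets every line of $J$ in direction $\varepsilon_i$ in a final segment.

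The sum of $2j_i-a_i$ over such a segment is non-negative, and it is positive unless the segment is empty or the whole line. As $I\neq\emptyset$ and $I\neq J$, a positive sum occurs for some $i$ and some line. Therefore $\omega(I)\geq1$, and the product formula gives
\begin{equation*}
h_M(p)\geq\omega(I)\log R+\sum_vd_v\log|p_I|_v\geq\log R>B.
\end{equation*}

In the remaining case we choose $\gamma$ with $\partial^\gamma p\neq0$ and $|\gamma|$ maximal, so that $|\gamma|\geq1$. Pick $l$ with $\gamma_l>0$ and put $p'=\partial^{\gamma-\varepsilon_l}p$. All second derivatives $\partial_i\partial_{i'}p'$ vanish, and hence
\begin{equation}\label{eq:linear}
\partial^{\gamma-\varepsilon_l}\,Up=p'-\sum_{i=1}^s\sigma_i(\alpha)\,\partial_ip',\qquad\partial_i\partial^{\gamma-\varepsilon_l}\,Up=\partial_ip'.
\end{equation}
Take $I$ with $(\partial_lp')_I\neq0$, and set $q_0=p'_I$ and $q_i=(\partial_ip')_I$ for $1\leq i\leq s$. At a finite place $v$ we have $|q_i|_v\leq\|p\|_v$ for $0\leq i\leq s$. At an infinite place, \eqref{eq:linear} shows that the quantity $\rho_v$ of Lemma \ref{lem_bad} satisfies
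\begin{equation*}
\rho_v\leq c_2\|Up\|_v\leq c_2R^{NA}\|Mp\|_v.
\end{equation*}
Since $q_l\neq0$, that lemma gives $B'<h_M(p)+NA\log R+\log c_2$, i.e., $h_M(p)>B$.
\end{proof}

\section{Interpolation determinants}

Given a system, a layer $L$ and points $z_1,\dots,z_N\in L^2\setminus\{0\}$, let $\Delta$ be the determinant of the matrix with rows $\mon(z_1),\dots,\mon(z_N)$. We say that the system has {\em gain} $\Gamma$ if
\begin{equation}\label{eq:gain}
\sum_{w\nmid\infty}d_w\log\frac{|\Delta|_w}{\|\mon(z_1)\|_w\cdots\|\mon(z_N)\|_w}\leq-\Gamma NA
\end{equation}
whenever $\Delta\neq0$. The left hand side does not change if $L$ is enlarged. Each summand is at most $0$, and it is invariant under scaling of the points. So in estimating the summand at $w$ we may assume that $\|z_n\|_w=1$ for all $n$.

We identify the columns of the matrix with the monomials in $X_1,Y_1,\dots,X_s,Y_s$ which have degree $a_i$ in $(X_i,Y_i)$. They are evaluated at $(X_i,Y_i)=\sigma_i(z_n)$. We also note that a uniformizer $\pi_\fp$ of $k$ at $\fp$ satisfies
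\begin{equation}\label{eq:unif}
\sum_{w\mid\fp}d_w\log|\pi_\fp|_w=-\frac{\log\Nm\fp}{[k:\Q]}.
\end{equation}

The unramified primes contribute little individually, but their contributions can be collected in one system.

\begin{lemma}\label{lem_unram}
Let $S$ be a finite non-empty set of primes with $e_\fp=1$. Then there is a system with gain
\begin{equation*}
\Gamma=\frac1{16[k:\Q]}\Big(\sum_{\fp\in S}\frac{\log\Nm\fp}{\Nm\fp}\Big)\Big(1+\sum_{\fp\in S}\frac1{\Nm\fp}\Big)^{-1}.
\end{equation*}
\end{lemma}

\begin{proof}
As $G$ is abelian, each $\fp\in S$ has a well-defined Frobenius element $\varphi_\fp\in G$. Put $a=4\prod_{\fp\in S}\Nm\fp$ and $m_\fp=a/(4\Nm\fp)$. Let $\sigma_1$ be the identity and $a_1=a$. Let $\sigma_2,\dots,\sigma_s$ be the distinct non-trivial elements among the $\varphi_\fp$, and for $i\geq2$ let $a_i$ be the sum of the numbers $2m_\fp$ over the $\fp\in S$ with $\varphi_\fp=\sigma_i$. Then
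\begin{equation}\label{eq:A}
A\leq a\Big(1+\sum_{\fp\in S}\frac1{\Nm\fp}\Big).
\end{equation}

Fix $\fp\in S$ and a place $w\mid\fp$. Write $q=\Nm\fp$, $m=m_\fp$ and $\varphi_\fp=\sigma_i$, where $i=1$ is allowed. The automorphism $\sigma_i$ preserves $|\cdot|_w$, and $|\sigma_i(u)-u^q|_w\leq|\pi_\fp|_w$ for all $u\in L$ with $|u|_w\leq1$. Hence at every point with $\|z\|_w=1$ the form
\begin{equation*}
\Phi=X_1^qY_i-X_iY_1^q
\end{equation*}
takes a value of absolute value at most $|\pi_\fp|_w$.

At least $N/4$ of the monomials are divisible by $(X_1^qY_i)^m$. Indeed, more than half of them have degree between $a/4=qm$ and $3a/4$ in $X_1$. For $i=1$ these are already divisible by $Y_1^m$. For $i\geq2$ more than half of them are, because $a_i\geq2m$.

We replace each monomial of the form $(X_1^qY_i)^mP$ by $\Phi^mP$. This adds to it a combination of monomials of smaller degree in $X_1$. The transformation is thus unitriangular and does not change $\Delta$. In each replaced column, the entry in row $n$ has absolute value at most $|\pi_\fp|_w^m\|\mon(z_n)\|_w$. Consequently
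\begin{equation*}
|\Delta|_w\leq|\pi_\fp|_w^{mN/4}\prod_{n=1}^N\|\mon(z_n)\|_w.
\end{equation*}
By \eqref{eq:unif}, the places above $\fp$ contribute at most $-Na\log q/(16[k:\Q]q)$ to \eqref{eq:gain}. Summing over $S$ and using \eqref{eq:A} we obtain the assertion.
\end{proof}

A single ramified prime of large norm has the same effect. Here we filter a tensor product by the order of vanishing at colliding points, as is done for the fusion products of Feigin and Loktev \cite{FeiginLoktev1999}. Only a crude count is needed.

\begin{lemma}\label{lem_ram}
There is an absolute constant $\kappa>0$ such that every prime $\fp$ with $1<e_\fp<\infty$ gives rise to a system with gain $\kappa\log\Nm\fp/[k:\Q]$.
\end{lemma}

\begin{proof}
Write $e=e_\fp$. Let $\sigma_1,\dots,\sigma_e$ be the elements of the inertia group of $\fp$, and let all $a_i$ equal $1$. Then $A=e$ and $N=2^e$. We enlarge $L$ so that the inertia group acts faithfully on it.

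Let $w\mid\fp$, and let $\varpi$ be a uniformizer of $L_w$. The $\sigma_i$ act isometrically on $L_w$, and $L_w$ is totally ramified of degree $e$ over their fixed field. Hence $|\varpi|_w^e=|\pi_\fp|_w$, and every integer $u$ of $L_w$ can be written as
\begin{equation*}
u=f_0+f_1\varpi+\dots+f_{e-1}\varpi^{e-1}
\end{equation*}
with integers $f_l$ which are fixed by all $\sigma_i$. After scaling, each $z_n$ has the form $(u,1)$ or $(1,u)$ with $|u|_w\leq1$, and then $\|\mon(z_n)\|_w=1$. We claim that
\begin{equation}\label{eq:claim}
|\Delta|_w\leq|\varpi|_w^{\kappa e^2N}.
\end{equation}
In view of \eqref{eq:unif} this proves the lemma.

Since $\sigma_1(u)\equiv\sigma_2(u)$ modulo $\varpi$, the columns $X_1Y_2Y_3\cdots Y_e$ and $Y_1X_2Y_3\cdots Y_e$ are congruent modulo $\varpi$. So $|\Delta|_w\leq|\varpi|_w$, which gives \eqref{eq:claim} for $e<25$ if $\kappa$ is small enough.

Now let $e\geq25$. We substitute $\sigma_i(u)=\sum_lf_l\,\sigma_i(\varpi)^l$ and expand in the $f_l$. This yields
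\begin{equation*}
\mon(u,1)=\sum_\nu f_0^{\nu_0}\cdots f_{e-1}^{\nu_{e-1}}\,\mathbf{c}_\nu,\qquad\mon(1,u)=\sum_\nu f_0^{\nu_0}\cdots f_{e-1}^{\nu_{e-1}}\,\mathbf{c}'_\nu,
\end{equation*}
where $\nu$ runs through the tuples of non-negative integers with sum at most $e$. The vectors $\mathbf{c}_\nu,\mathbf{c}'_\nu\in L_w^J$ do not depend on $u$, and their norms are at most $|\varpi|_w$ raised to the {\em weight} $\sum_ll\,\nu_l$. By multilinearity, $\Delta$ is a linear combination, with integral coefficients, of determinants formed by $N$ distinct members of this family of vectors.

A tuple $\nu$ is determined by $\nu_0$ and a partition of its weight. For $D,\tau>0$ the number of partitions of integers between $0$ and $D$ is at most
\begin{equation*}
\exp(D\tau)\prod_{l\geq1}\big(1-\exp(-l\tau)\big)^{-1}\leq\exp\Big(D\tau+\frac{\pi^2}{6\tau}\Big).
\end{equation*}
For $\tau=\pi/\sqrt{6D}$ and $D=e^2/30$ this is less than $\exp(e/2)$. The family therefore has at most $2(e+1)\exp(e/2)\leq2^{e-1}$ members of weight at most $e^2/30$. So any $N$ distinct members have total weight at least $e^2N/60$, and \eqref{eq:claim} follows for $\kappa\leq1/60$.
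\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_twisted}]
There is a system with gain $T+1$. Under condition ii) this follows from Lemma \ref{lem_ram}. Under condition i) it follows from Lemma \ref{lem_unram}: only finitely many primes lie below any given norm, so the gain in that lemma tends to infinity as $S$ exhausts the unramified primes.

We fix such a system and take $F$, $\alpha$ and $R$ from Proposition \ref{prop_stable} with $B=NA(T+1)$. Suppose that $h_{\alpha,R}(z)\leq T$ for some $z\in K^2\setminus\{0\}$, and let $L\supseteq F$ be a layer containing the coordinates of $z$. Since $G$ is abelian, we have $\mon(g(z))=g(\mon(z))$ for all $g\in\Gal(L/F)$. By \eqref{eq:hm}, all these vectors satisfy
\begin{equation}\label{eq:small}
h_M\big(\mon(g(z))\big)\leq AT.
\end{equation}
Let $r\geq1$ be the dimension of their span in $L^J$. We choose conjugates $z_1,\dots,z_r$ of $z$ over $F$ such that $\mon(z_1),\dots,\mon(z_r)$ are linearly independent. Note that $\log r!\leq N\log N\leq NA\log2$.

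If $r=N$, then $\Delta\neq0$. As $\det M=1$, at an infinite place we have
\begin{equation*}
|\Delta|_w\leq N!\prod_{n=1}^N\|M\mon(z_n)\|_w.
\end{equation*}
Together with the product formula, \eqref{eq:gain} and \eqref{eq:small}, this gives
\begin{equation*}
0=\sum_wd_w\log|\Delta|_w\leq NAT+NA\log2-(T+1)NA<0,
\end{equation*}
which is absurd.

So $r<N$. The span is stable under $\Gal(L/F)$, and hence it is generated by a subspace $W\subset F^J$ of dimension $r$. The Pl\"ucker vector $p$ of $W$ is proportional to $\mon(z_1)\wedge\dots\wedge\mon(z_r)$. Estimating its coordinates as determinants, we find by \eqref{eq:small} that
\begin{equation*}
h_M(p)\leq rAT+\log r!\leq NA(T+1)=B.
\end{equation*}
This contradicts Proposition \ref{prop_stable}.
\end{proof}

\section{Proof of Theorem \ref{thm_main} and its corollaries}

That twisted heights can be approximated by heights on subspaces is known in general (cf.~\cite{Vaaler2003,GaudronRemond2017}). In our case it can be done with one explicit equation.

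\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume $C\geq1$. Take $\alpha$ and $R$ from Theorem \ref{thm_twisted} with $T=\log(2C)$, and let $F$ be a layer containing $\alpha$. The set $1+2\OO_F$ is a translate of a lattice in $F\otimes\R$. So if $Q$ is a sufficiently large power of $2$, there is a $P\in1+2\OO_F$ with
\begin{equation*}
|P-QR^2\alpha|_v\leq Q\quad\text{and}\quad|P|_v\leq Q^2R^2\quad\text{for all }v\mid\infty.
\end{equation*}
The vector $a=(Q^2R^2,-P,-Q)$ is integral, and thus $H(a)\leq Q^2R^2$. Every non-zero solution of $a_1z_1+a_2z_2+a_3z_3=0$ in $K^3$ has the form
\begin{equation*}
z=(x,\ Qy,\ QR^2x-Py),\qquad(x,y)\in K^2\setminus\{0\}.
\end{equation*}
At a finite place $w$ one of $P$ and $Q$ is a unit, so $\|z\|_w=\|(x,y)\|_w$. At an infinite place we have $Q|y|_w\leq\|z\|_w$ and
\begin{equation*}
QR^2|x-\alpha y|_w\leq|z_3|_w+|P-QR^2\alpha|_w\,|y|_w\leq2\|z\|_w.
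\end{equation*}
Hence $\|z\|_w\geq\frac12QR\max\{R|x-\alpha y|_w,\,R^{-1}|y|_w\}$, and we conclude that
\begin{equation*}
H(z)\geq\frac{QR}2\exp\big(h_{\alpha,R}(x,y)\big)>C\,QR\geq C\,H(a)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_class}]
Number fields are Siegel fields. If $K/k$ is infinite and condition ii) of Theorem \ref{thm_main} fails, then the hypothesis of the corollary implies condition i). So the theorem applies in either case, and $K$ is not a Siegel field.

The sum of $\log\Nm\fp/\Nm\fp$ over all primes diverges, and in each of the three listed cases $e_\fp$ is finite for all but finitely many $\fp$. For a pro-$p$ group this holds because, by local class field theory, the inertia group of a prime $\fp\nmid p$ is a quotient of $(\OO_k/\fp)^\times$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dim}]
Apply Theorem \ref{thm_main} with a constant $C_1\geq1$, and let $V_0\subset K^3$ be the solution space of the resulting equation. Then $H(V_0)=H(a)$. Put $\lambda=C_1H(a)^{1/2}\geq1$. Let $V$ be the direct sum of $V_0$ and $n-2$ copies of the line in $K^2$ spanned by $(1,\lceil\lambda\rceil)$. The height of a vector is at least that of any of its non-zero blocks, so $H(z)\geq\lambda$ for all $z\in V\setminus\{0\}$. On the other hand,
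\begin{equation*}
H(V)=H(a)\lceil\lambda\rceil^{n-2}\leq2^{n-2}\,C_1^{-2}\,\lambda^n.
\end{equation*}
The assertion follows on taking $C_1$ large.
\end{proof}

\begin{remark}\label{rem_qab}
Let $S$ be an infinite set of odd primes, however sparse. Let $K$ be generated by the roots of unity of order $\ell$ for $\ell\in S$, and by all roots of unity of $\ell$-power order for the primes $\ell\notin S$. Then $e_\ell=\ell-1$ for $\ell\in S$, and by Theorem \ref{thm_main} this subfield of $\Q^{\mathrm{ab}}$ is not a Siegel field. For $\Q^{\mathrm{ab}}$ itself Proposition \ref{prop_stable} still holds, but neither Lemma \ref{lem_unram} nor Lemma \ref{lem_ram} applies. We do not know whether $\Q^{\mathrm{ab}}$ is a Siegel field.
\end{remark}

\end{document}
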